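\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\lie#1{{\mathcal{L}}_{#1}}
\def\cT{\mathcal{T}}
\def\cR{\mathcal{R}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Takens' problem for quasilinear metric field equations of fourth order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.} We consider the question whether a symmetric
tensor which is built naturally from a metric, and is identically
divergence-free, must be an Euler-Lagrange expression. This is known to
be true up to order three and false at high order. We prove that it is
true, in every dimension and signature, for tensors of order four which
are linear in the fourth derivatives, whatever their dependence on the
lower ones. In dimension at least four the statement fails at order
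five, so this determines its exact range for quasilinear equations. For
fully nonlinear tensors of order four we obtain a partial result.}
\end{quote}

\section{Introduction}

Takens' problem \cite{Takens}, in the form relevant to gravitation, asks
for a converse to Noether's second theorem. Let $g$ be a metric of fixed
signature in dimension $n\geq2$, and let
\[
T^{ab}=T^{ba}=T^{ab}(g,\partial g,\ldots,\partial^kg)
\]
be a differential expression of order $k$. If $T$ is the Euler-Lagrange
expression of a scalar density, then it is {\em natural}, meaning that
it transforms as a tensor density, and it is {\em conserved}, meaning
that
\begin{equation}
D_bT^{ab}+\Gamma^a_{bc}T^{bc}=0 \label{cons}
\end{equation}
for all metrics, where $D_b$ is the total derivative. The problem is to
decide when these two properties imply that a Lagrangian exists.

For quasilinear equations of second order the affirmative answer goes
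back to Cartan, Vermeil and Weyl (see \cite{AP12} for the history).
Lovelock \cite{Lovelock} and Takens \cite{Takens} dealt with all
second-order tensors, and Anderson and Pohjanpelto \cite{AP12} with
those of third order, which have recently been classified
\cite{third1,third2}. For $n=2$, Deser and Pang \cite{DP} reached order
six. It was argued in \cite{Deser} that no restriction on the order is
needed, but a counterexample of order $4n+3$ has since been given in
\cite{counter}. For $n\geq3$ the first order which these results leave
undecided is four. This is the order of the Bach tensor, and of the
field equations of a general Lagrangian depending on the curvature.
Those equations are {\em quasilinear}, by which we mean that they have
the form
\begin{equation}
T^{ab}=A^{ab,cd,ijkl}(g,\partial g,\partial^2g,\partial^3g)\,g_{cd,ijkl}
+B^{ab}(g,\partial g,\partial^2g,\partial^3g). \label{quasi}
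\end{equation}

Our main result is that every natural conserved tensor of the form
(\ref{quasi}) is locally variational, in any dimension and for arbitrary
smooth $A$ and $B$. The case $A=0$ is the theorem of \cite{AP12}. For
each $n\geq4$ there is a quasilinear counterexample of order five, so
the quasilinear problem is thereby settled in those dimensions.

We should say at once what is not achieved. For tensors of order four
which are nonlinear in the fourth derivatives we obtain a Lagrangian
only under a bound on a certain polynomial degree. That bound is
automatic for $n\leq4$, but we do not settle the fully nonlinear problem
for $n\geq5$.

The guiding idea comes from the study of non-conservative mechanical
systems by Mestdag, Sarlet and Crampin \cite{MSC}. They treat the
failure of the Helmholtz conditions as an object in its own right,
eliminate the unknown potentials, and recognize the type of a force from
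the shape of what remains. For a gyroscopic force
$\omega_{ki}(q)\dot q^k$, which does no work, what remains is the
contraction of the 3-form $d\omega$ with the velocity. A conserved
tensor likewise does no work along the directions $\lie{X}g$. We will
see that its simplest possible Helmholtz defect has the same shape: it
is an $(n+2)$-form on the space of curvature tensors, contracted with
the $n$ `velocities' $\nabla_aR$. A quasilinear tensor of order four
turns out not to have enough derivatives to produce such a term.

In Section~2 we introduce the Helmholtz operator and its symbols. In
Section~3 we show that a conserved tensor of order four is a polynomial
of bounded degree in the third and fourth derivatives. The Helmholtz
conditions are reduced in Section~4 to algebraic conditions on a single
symbol, from which the theorems follow. Section~5 contains examples,
including the one which shows that the order is optimal. A lemma from
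representation theory, needed only in the fully nonlinear case, is
proved in an appendix.

\section{Basic set-up}

We work in coordinates on $\R^n$ and write $g_{(j)}$ for the collection
of partial derivatives of order $j$ of the metric. The components of $T$
are smooth functions, defined on all $k$-jets of metrics of the given
signature. For a symmetric tensor $h$ we put $h\cdot T=h_{ab}T^{ab}$.
The $d$th variation of $T$ at $g$ is denoted by
$T^{(d)}_g(h_1,\ldots,h_d)$. As in \cite{AP12}, naturality is understood
infinitesimally:
\[
T^{(1)}_g(\lie{X}g)=\lie{X}T(g)\qquad\mbox{for all vector fields $X$}.
\]
In particular, $T$ may depend on an orientation.

We give the variables $g_{(j)}$ the {\em weight\/} $\max(j-2,0)$. We say
that $T$ has weight at most $w$ if it is a polynomial in the $g_{(j)}$
with $j\geq3$, whose coefficients are smooth functions of the 2-jet and
whose monomials have weight at most $w$. In tensorial terms, the weight
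counts covariant derivatives of the curvature and ignores
undifferentiated curvature.

The Helmholtz operator of $T$ is
\[
H_g=T^{(1)}_g-(T^{(1)}_g)^*,
\]
where the star denotes the formal adjoint. It is classical that $T$ is
locally variational if and only if $H=0$ (see e.g.\ \cite{Olver}). The
following identity is also well known \cite{AP12,DP}.

\begin{lem} \label{lemH}
If $T$ is natural and conserved then $H_g(\lie{X}g)=0$ for all $g$ and
$X$.
\end{lem}

\begin{proof}
Let $h$ have compact support. By locality we may suppose that $X$ has
compact support too. Naturality gives
$\int h\cdot T^{(1)}_g(\lie{X}g)\,dx=-\int\lie{X}h\cdot T\,dx$.
Conservation says that $\int\lie{X}g\cdot T\,dx=0$ for every $g$, and
the variation of this relation along $h$ gives
$\int\lie{X}g\cdot T^{(1)}_g(h)\,dx=-\int\lie{X}h\cdot T\,dx$.
Subtraction yields the result.
\end{proof}

We will need the higher variations of $H$ as well. For $p\geq2$ and
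compactly supported $h_1,\ldots,h_p$, put
\[
\cT_i=\int h_i\cdot T_g^{(p-1)}(h_1,\ldots,\widehat{h_i},\ldots,h_p)\,dx .
\]
If $H^{[p]}(h_2;h_3,\ldots,h_p)$ denotes the variation of $H_g(h_2)$
along $h_3,\ldots,h_p$, then
\[
\cT_1-\cT_2=\int h_1\cdot H^{[p]}(h_2;h_3,\ldots,h_p)\,dx .
\]
Let $N_p$ be the largest total number of derivatives on
$h_2,\ldots,h_p$ in any term of $H^{[p]}$ whose coefficient is not
identically zero on the jet space. We set $N_p=-\infty$ if $H^{[p]}=0$,
and $N_1=-\infty$. If $T$ has weight at most $w$, a term of $T^{(p-1)}$
carries at most $w+2(p-1)$ derivatives on its arguments. Integration by
parts does not increase this number, so
\begin{equation}
N_p\leq w+2(p-1). \label{Np}
\end{equation}

We now pass to symbols, in the manner of the transform used in
\cite{BCO}. Fix a jet of the metric, retain in $\cT_i-\cT_j$ only the
terms with $N_p$ derivatives, and replace each derivative acting on
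$h_l$ by a covector $\xi_l$. At this order, integration by parts amounts
to using the relation $\xi_1+\cdots+\xi_p=0$. We therefore obtain a
well-defined polynomial $K_{ij}$ on
\[
\Sigma=\{(\xi_1,\ldots,\xi_p):\xi_1+\cdots+\xi_p=0\},
\]
which is homogeneous of degree $N_p$ and depends linearly on each of $p$
constant symmetric tensors $h_1,\ldots,h_p$. By construction
\begin{equation}
K_{ij}+K_{jl}=K_{il}, \label{cocycle}
\end{equation}
and a permutation of the pairs $(\xi_l,h_l)$ permutes the indices of the
$K_{ij}$ accordingly.

\section{Conserved tensors of order four}

That a divergence identity forces polynomial dependence on the highest
derivatives is a familiar fact \cite{AD}. For a symmetric tensor the
argument can be pushed one order further down. The algebra behind this
is as follows. Put
\[
m_0=n-1,\qquad m_1=n-2,\qquad m_r=\binom{n-r+1}{2}-1\quad(2\leq r\leq n-1).
\]

\begin{lem} \label{lemA}
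Let $0\leq r\leq n-1$ and $m>m_r$, and let $\xi_1,\ldots,\xi_{r+m}$ be
generic covectors. Suppose that for each $r$-element set
$I\subset\{1,\ldots,r+m\}$ we have a symmetric bilinear form $A_I$ on
covectors, and that
\begin{equation}
A_I(\xi_i,\cdot)=0\quad(i\in I),\qquad
\sum_{j\in J}A_{J\setminus\{j\}}(\xi_j,\cdot)=0\quad(|J|=r+1). \label{AI}
\end{equation}
Then all $A_I$ vanish.
\end{lem}

\begin{proof}
For $r\leq1$ the $\xi_j$ span the space of covectors. If $r=0$, the
second condition says that the single form $A$ annihilates all of them.
If $r=1$, the array $A_{\{i\}}(\xi_j,\xi_l)$ is skew in $i,j$ and
symmetric in $j,l$, and hence is zero.

For $r\geq2$, take $l\notin I$ and evaluate the second condition, with
$J=I\cup\{l\}$, on $\xi_l$. By the first condition only one term
survives, so that $A_I(\xi_l,\xi_l)=0$. Thus $A_I$ defines a quadratic
form on the quotient by the $\xi_i$ with $i\in I$, a space of dimension
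$n-r$, and this form vanishes at $m\geq\binom{n-r+1}{2}$ generic points.
It is therefore zero.
\end{proof}

\begin{prop} \label{propweight}
A conserved symmetric $T$ of order at most four is a polynomial in
$g_{(3)}$ and $g_{(4)}$. Its degree $\rho$ in $g_{(4)}$ is less than
$n$, and its weight is at most $\max_{r\leq\rho}(2r+m_r)$. In particular
the weight is always at most $\binom{n-1}{2}+3$, and it is at most $n$
if $T$ has the form (\ref{quasi}).
\end{prop}

\begin{proof}
Write $\partial_j(\xi,h)$ for the derivative with respect to $g_{(j)}$
in the direction $h\otimes\xi^j$. Such directions span the space of
$j$th derivatives. Applying $\partial_5(\xi,h)$ to (\ref{cons}) we get
\begin{equation}
\xi_b\,\partial_4(\xi,h)T^{ab}=0. \label{top}
\end{equation}
Hence the form $\partial_4(\xi_1,h_1)\cdots\partial_4(\xi_n,h_n)T$
annihilates $\xi_1,\ldots,\xi_n$. It vanishes for generic $\xi_i$, and
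so for all. It follows that $T=T_0+\cdots+T_\rho$ with $\rho<n$, where
$T_r$ is a homogeneous polynomial of degree $r$ in $g_{(4)}$. Each $T_r$
satisfies (\ref{top}).

Now put $g_{(5)}=0$ in (\ref{cons}) and take the part of degree $r+1$ in
$g_{(4)}$. This gives
\begin{equation}
D'_bT_r^{ab}=-D''_bT_{r+1}^{ab}-\Gamma^a_{bc}T_{r+1}^{bc}, \label{step}
\end{equation}
where $D'_b$ is the part of $D_b$ which differentiates $g_{(3)}$, and
$D''_b$ the part which differentiates the 2-jet.

Let $w_r=\max_{r\leq r'\leq\rho}(2r'+m_{r'})$. We show by descending
induction that $T_r$ is a polynomial of degree at most $w_r-2r$ in
$g_{(3)}$. Put $m=w_r-2r+1$, so that $m>m_r$. The right-hand side of
(\ref{step}) is zero if $r=\rho$. Otherwise, by the induction
hypothesis, it is a polynomial in $g_{(3)}$ of degree at most
$w_{r+1}-2r-1\leq m-2$. Choose $r+m$ pairs $(\xi_i,h_i)$ and define, at
an arbitrary jet,
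\[
A_I=\prod_{i\in I}\partial_4(\xi_i,h_i)\prod_{i\notin I}\partial_3(\xi_i,h_i)\;T_r .
\]
The first of the conditions (\ref{AI}) follows from (\ref{top}). To get
the second, apply
$\prod_{i\in J}\partial_4(\xi_i,h_i)\prod_{i\notin J}\partial_3(\xi_i,h_i)$
to (\ref{step}). This operator contains $m-1$ derivatives with respect
to $g_{(3)}$, so it kills the right-hand side, while on the left it
produces the required sum. By Lemma~\ref{lemA} the $A_I$ vanish for
generic $\xi_i$, and so for all. Thus all derivatives of $T_r$ of order
$m$ with respect to $g_{(3)}$ are zero, which completes the induction.

For $r=0$ and $r=1$ the values of $2r+m_r$ are $n-1$ and $n$. For
$2\leq r\leq n-1$ it is a convex function of $r$ with end values
$\binom{n-1}{2}+3$ and $2n-2$. None of these numbers exceeds
$\binom{n-1}{2}+3$, and the last statement follows.
\end{proof}

\section{Reduction to conditions on one symbol}

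The identity of Lemma~\ref{lemH} couples variations of $H$ of different
degrees. Varying it along $h_2,\ldots,h_p$, with $X$ fixed, we find
\begin{equation}
H^{[p+1]}(\lie{X}g;h_2,\ldots,h_p)
+\sum_{j=2}^pH^{[p]}(\lie{X}h_j;h_2,\ldots,\widehat{h_j},\ldots,h_p)=0. \label{ward}
\end{equation}
For a suitable $p$, however, the symbols satisfy a closed set of
algebraic conditions. We call a polynomial in the $\xi_l$ and $h_l$
{\em gauge invariant\/} if it vanishes whenever one of the $h_l$ has the
form $\xi_l\otimes\alpha+\alpha\otimes\xi_l$.

\begin{prop} \label{propsymbol}
Let $T$ be natural, conserved and of finite weight, and suppose that
$H\neq0$. Then there are an integer $p\geq2$ and a jet at which
$K_{12}\neq0$ and the following hold.
\begin{enumerate}
\item[(a)] Every $K_{ij}$ is gauge invariant.
\item[(b)] $\sum_{j=2}^pK_{1j}\,\xi_j=0$.
\item[(c)] When $K_{12}$ is written as a polynomial in
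$\xi_2,\ldots,\xi_p$, each of its monomials has degree at least three in
each of $\xi_3,\ldots,\xi_p$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{Np}), $N_p-\frac52p$ tends to $-\infty$, and it is finite for
$p=2$. Choose $p$ so as to maximize it. Since the finite $N_p$ are
integers,
\begin{equation}
N_{p-1}\leq N_p-3,\qquad N_{p+1}\leq N_p+2. \label{gaps}
\end{equation}
Choose a metric $g$ and a point $x_0$ at which $K_{12}\neq0$.

Consider (\ref{ward}) with $p-1$ in place of $p$, as a differential
operator acting on $X$ and the $h_l$. The sum has total order at most
$N_{p-1}+1<N_p+1$, so the part of order $N_p+1$ of the first term
vanishes. This says that $K_{12}$ vanishes for
$h_2=\xi_2\otimes\alpha+\alpha\otimes\xi_2$. By symmetry $K_{ij}$ has
the same property with respect to $h_i$ and $h_j$. For any other $h_l$
we use $K_{ij}=K_{il}-K_{jl}$. This proves (a).

Given a vector $v$, there is a vector field $X$ with $X(x_0)=v$ such
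that $\lie{X}g$ and its first derivatives vanish at $x_0$. Indeed, the
first derivatives of $X$ can be chosen to cancel the value of
$\lie{X}g$, and its second derivatives to cancel the first derivatives,
because the map $X_{a,bc}\mapsto X_{a,bc}+X_{b,ac}$ is bijective. For
this $X$, regard (\ref{ward}) at $x_0$ as an operator on
$h_2,\ldots,h_p$. In the first term at least two derivatives must fall
on $\lie{X}g$, so its order is at most $N_{p+1}-2\leq N_p$. The part of
order $N_p+1$ is therefore $\sum_j\xi_j(v)K_{1j}$, and (b) follows.

Finally, consider a term of $H^{[p]}$ of order $N_p$ in which some
$h_l$, with $l\geq3$, carries at most two derivatives. Its coefficient
is a partial derivative of the coefficient of a term of $H^{[p-1]}$ of
order at least $N_p-2$. By (\ref{gaps}) the latter coefficient is
identically zero. This proves (c).
\end{proof}

\begin{lem} \label{lemgauge}
A gauge invariant polynomial on $\Sigma$, linear in each $h_l$, vanishes
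together with its first derivatives on each subspace $\xi_l=0$.
\end{lem}

\begin{proof}
Take $\xi_l$ as one of the coordinates on $\Sigma$. The parts of degree
zero and one in $\xi_l$ have the form $F^{ab}(h_l)_{ab}$ and
$F^{abc}(h_l)_{ab}(\xi_l)_c$, with coefficients symmetric in $a,b$.
Gauge invariance forces $F^{ab}=0$. It also forces $F^{abc}$ to be skew
in $b,c$, and therefore zero.
\end{proof}

We can now prove a criterion which is valid at any order.

\begin{thm} \label{thm1}
A natural conserved symmetric tensor density of weight at most $n+1$ is
locally variational.
\end{thm}

\begin{proof}
Suppose that $T$ has weight at most $w$ and that $H\neq0$, and take $p$
and the $K_{ij}$ as in Proposition~\ref{propsymbol}. If $p-1\leq n$ then
$\xi_2,\ldots,\xi_p$ are generically independent, and (b) gives
$K_{12}=0$. Hence $p\geq n+2$.

Choose $\xi_2,\ldots,\xi_p$ generically, and fix the $h_l$, so that
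$K_{12}\neq0$ there. Since there are more than $n$ of these covectors,
they satisfy a linear relation in which no coefficient is zero. In other
words, they are non-zero multiples of covectors $\zeta_j$ with
$\zeta_2+\cdots+\zeta_p=0$. By (c) and Lemma~\ref{lemgauge},
\[
K_{12}(c_2\zeta_2,\ldots,c_p\zeta_p)=c_2^2\,c_3^3\cdots c_p^3\,P(c),
\]
where $P$ is a non-zero homogeneous polynomial of degree $N_p-3p+4$. At
$c=(1,\ldots,1)$ we have $\xi_1=0$. By Lemma~\ref{lemgauge} again, $P$
and its first derivatives vanish at this point, so the degree of $P$ is
at least two. Together with (\ref{Np}) this gives
\begin{equation}
3p-2\leq N_p\leq w+2p-2,\qquad p\geq n+2. \label{count}
\end{equation}
Thus $w\geq p\geq n+2$.
\end{proof}

Our main result follows.

\begin{thm} \label{thm2}
In every dimension $n\geq2$ and every signature, a natural conserved
symmetric tensor density of the form (\ref{quasi}) is locally
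variational. If $n\not\equiv3\pmod4$ it is the Euler-Lagrange expression
of a natural scalar density. If $n\equiv3\pmod4$ it is the sum of such
an expression and a generalized Cotton tensor.
\end{thm}

\begin{proof}
By Proposition~\ref{propweight} the weight is at most $n$, so
Theorem~\ref{thm1} applies. The remaining statements hold for every
natural, locally variational and everywhere smooth $T$, by a theorem of
Anderson \cite{And84} (see also \cite{AP12}). The generalized Cotton
tensors are the Euler-Lagrange expressions of the Chern-Simons forms of
the Levi-Civita connection.
\end{proof}

Let us turn to the first weight which Theorem~\ref{thm1} does not cover.
It is here that the gyroscopic shape of the defect becomes visible. Let
$\cR$ be the space of gauge invariant complex polynomials in a single
pair $(\xi,h)$ which are homogeneous quadratic in $\xi$ and linear in
$h$. These are the linear functions of the linearized curvature tensor.

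\begin{prop} \label{propOmega}
In the situation of Proposition~\ref{propsymbol}, suppose that the
weight is at most $n+2$. Then $p=n+2$, and there is a non-zero
$\Omega\in\bigwedge^{p}\cR$ such that
\begin{equation}
K_{12}=\Omega\,\det(\xi_3,\ldots,\xi_p)\qquad\mbox{on $\Sigma$}. \label{gyro}
\end{equation}
\end{prop}

\begin{proof}
From (\ref{count}) we get $p=n+2$ and $N_p=2p+n$. We now allow the
$\xi_j$ to be complex. By (b) and Cramer's rule,
\[
K_{1j}=(-1)^j\,\Omega_0\det(\xi_2,\ldots,\widehat{\xi_j},\ldots,\xi_p)
\]
for some rational function $\Omega_0$ on $\Sigma$. The determinants have
no common factor, so $\Omega_0$ is a polynomial. It is gauge invariant
and has degree $2p$. The behaviour of the $K_{1j}$ under permutations
shows that $\Omega_0$ is alternating in the pairs $2,\ldots,p$, and
$K_{21}=-K_{12}$ shows that it is skew in the pairs 1 and 2. It remains
to extend $\Omega_0$ to a polynomial which is quadratic in each $\xi_j$
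separately.

Let $U$ be the set of $p$-tuples of covectors of which any $n+1$ span
$\C^n$. Its complement has codimension two. For $\xi\in U$, the
relations $\sum c_j\xi_j=0$ form a plane on which no $c_j$ vanishes
identically, and for generic $\xi$ no two of the $c_j$ are proportional
on this plane. There $\Omega_0(c_1\xi_1,\ldots,c_p\xi_p)$ is a binary
form of degree $2p$, which by Lemma~\ref{lemgauge} is divisible by every
$c_j^2$. Hence
\[
\Omega(\xi)=\Omega_0(c_1\xi_1,\ldots,c_p\xi_p)/(c_1\cdots c_p)^2
\]
does not depend on the choice of a relation with non-zero coefficients.
This holds for generic $\xi$, and by continuity on all of $U$. Since
such a relation can locally be chosen as a regular function of $\xi$,
the function $\Omega$ is regular on $U$, and it therefore extends to a
polynomial. By construction it is quadratic in each $\xi_j$, gauge
invariant and alternating, and it agrees with $\Omega_0$ on $\Sigma$.
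\end{proof}

\begin{thm} \label{thm3}
A natural conserved symmetric tensor density of order at most four and
weight at most $n+2$ is locally variational.
\end{thm}

\begin{proof}
Suppose not, and take $\Omega$ as in Proposition~\ref{propOmega}. Note
that $p=n+2\geq4$. For a covector $\alpha$, let $\Delta^\alpha_{ij}$ act
on functionals of $h_1,\ldots,h_p$ as follows: multiply $h_i$ by the
linear function $\alpha_ax^a$, and subtract the result of multiplying
$h_j$ by it instead. These operations commute. Since $T$ has order at
most four, $T^{(p-1)}$ is a differential operator of order at most four
in each argument, and its five-fold commutator with a function is zero.
Thus $(\Delta_{13}^\alpha)^5\cT_1=0$ and $(\Delta_{24}^\beta)^5\cT_2=0$,
whence
\[
(\Delta_{13}^\alpha)^5(\Delta_{24}^\beta)^5(\cT_1-\cT_2)=0 .
\]
On symbols, $\Delta^\alpha_{ij}$ is differentiation along the direction
in which $\xi_i$ moves by $\alpha$ and $\xi_j$ by $-\alpha$. So the
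coefficient of $s^5t^5$ in
\[
K_{12}(\xi_1+s\alpha,\ \xi_2+t\beta,\ \xi_3-s\alpha,\ \xi_4-t\beta,\ \xi_5,\ldots,\xi_p)
\]
is zero. By (\ref{gyro}), this coefficient is
\[
\Omega(\alpha,\beta,\alpha,\beta,\xi_5,\ldots,\xi_p)\,\det(\alpha,\beta,\xi_5,\ldots,\xi_p),
\]
where $\xi_5,\ldots,\xi_p$ and all the $h_l$ are arbitrary. Thus
$\Omega$ vanishes whenever $\xi_1=\xi_3$ and $\xi_2=\xi_4$. By
Lemma~\ref{lemrep} in the appendix $\Omega=0$, a contradiction.
\end{proof}

Remark: in this section the weight has been used only through the
inequality (\ref{Np}), and naturality and conservation only through
Lemma~\ref{lemH}. Both are statements about $H$, which does not change
when an Euler-Lagrange expression is added to $T$.

\section{Illustrative examples and concluding remarks}

A conserved tensor of order three has weight at most $n-1$ by
Proposition~\ref{propweight}, so Theorem~\ref{thm1} gives another proof
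of the theorem of Anderson and Pohjanpelto. As a second illustration,
let $T$ be polynomial in the curvature and its covariant derivatives, of
any order. Then $N_p$ is at most the largest total number of derivatives
of the metric in a term of $T$. By (\ref{count}), a conserved tensor of
this kind is locally variational if each of its terms contains fewer
than $3n+4$ derivatives.

We next show that order four is optimal in Theorem~\ref{thm2}, by
transplanting the gyroscopic forces of \cite{MSC}. We make no claim of
novelty for the mechanism: non-variational systems with symmetries and
conservation laws occur in \cite{AP95}, and the failure for metrics is
established in \cite{counter}. What matters here is the order and the
weight of the example.

Let $n\geq4$. The orbits of the orthogonal group in the space of
curvature tensors have codimension at least
\[
\frac{n^2(n^2-1)}{12}-\frac{n(n-1)}2\ \geq\ n+2 .
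\]
For a semisimple group, the number of algebraically independent
polynomial invariants equals the codimension of a generic orbit
\cite{PV}. We can therefore choose scalar curvature invariants
$\phi=(\phi^0,\ldots,\phi^{n+1})$ whose differentials are independent at
some curvature tensor $R_0$. Take the $(n+1)$-form
$\omega=z^0\,dz^1\wedge\cdots\wedge dz^{n+1}$ on $\R^{n+2}$, and define
$T$ by requiring that
\begin{equation}
\int h\cdot T\,dx=\int\omega_\phi(\phi^{(1)}(h),D_1\phi,\ldots,D_n\phi)\,dx \label{example}
\end{equation}
for all compactly supported $h$. This $T$ is natural. It is conserved,
because for $h=\lie{X}g$ the first argument of $\omega$ is
$X^aD_a\phi$, a linear combination of the others. The integrand on the
right contains derivatives of $h$ up to order two, with coefficients of
order three and weight $n$. So $T$ has order at most five, is linear in
the fifth derivatives, and has weight at most $n+2$.

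Varying (\ref{example}) and integrating by parts, exactly as for a
gyroscopic force, one finds
\[
\int h_1\cdot H_g(h_2)\,dx=
\int(d\omega)_\phi(\phi^{(1)}(h_2),\phi^{(1)}(h_1),D_1\phi,\ldots,D_n\phi)\,dx .
\]
Vary this $n$ more times. The terms with $3n+4$ derivatives are those in
which each $D_a\phi$ is varied once. At a jet with curvature $R_0$ they
have a symbol of the form (\ref{gyro}), with $\Omega$ a non-zero
multiple of $d\phi^0\wedge\cdots\wedge d\phi^{n+1}$. This symbol is not
zero on $\Sigma$, since $n+2$ generic covectors can be rescaled so that
their sum vanishes. Hence $T$ is not locally variational.

For $n\geq4$, then, neither the weight in Theorem~\ref{thm1} nor the
order in Theorems~\ref{thm2} and~\ref{thm3} can be increased. By the
remark at the end of Section~4, the order of this $T$ cannot be brought
down to four by adding an Euler-Lagrange expression.

Some comments on what remains are in order. The general bound
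$\binom{n-1}{2}+3$ of Proposition~\ref{propweight} is at most $n+2$
precisely when $n\leq4$. A counterexample of order four, if there is
one, must therefore have $n\geq5$, be nonlinear in the fourth
derivatives, and have weight between $n+3$ and $\binom{n-1}{2}+3$. Our
argument does not exclude this. In that range $p$ may exceed $n+2$, and
condition (b) then no longer expresses the symbols in terms of a single
alternating form.

\section*{Appendix}

In this appendix we prove the algebraic fact used in
Theorem~\ref{thm3}. We write $S_\lambda$ for the irreducible
$GL(n,\C)$-module with Young diagram $\lambda$, which is zero if
$\lambda$ has more than $n$ rows. In this notation $\cR=S_{22}$.

We need two standard facts \cite{FH}. First, the sum of all
transpositions of the factors of $(\C^n)^{\otimes m}$ acts on the
isotypic component of type $\lambda$ as multiplication by
\[
c(\lambda)={\textstyle\frac12}\sum_i\lambda_i(\lambda_i-2i+1).
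\]
Secondly, by the Littlewood-Richardson rule,
\[
S_{22}\otimes S_{22}=S_{44}\oplus S_{431}\oplus S_{422}\oplus S_{3311}\oplus S_{3221}\oplus S_{2222}.
\]
Each summand is either symmetric or skew in the two factors,
independently of $n$.

Put $h=\eta\otimes\eta$, $F=(\xi\wedge\eta)_{12}^2$ and
$F'=(\xi\wedge\eta)_{12}(\xi\wedge\eta)_{13}$. Then
$F\otimes F'-F'\otimes F$ is a highest weight vector of $S_{431}$, which
is therefore skew. For $n=4$ the six summands have dimensions
$105,175,84,20,15,1$, while $\bigwedge^2\cR$ has dimension 190. It
follows that
\[
{\textstyle\bigwedge^2}\cR=S_{431}\oplus S_{3221}.
\]
Setting the covectors of the two factors equal defines an equivariant
map from $\bigwedge^2\cR$ to $S_4\otimes S_2\otimes S_2$. It kills
$S_{3221}$, because no diagram in the target has four rows. It is
injective on $S_{431}$, because it does not kill
$F\otimes F'-F'\otimes F$.

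\begin{lem} \label{lemrep}
Let $p=n+2$ with $n\geq2$. If $\Omega\in\bigwedge^p\cR$ vanishes
whenever $\xi_1=\xi_3$ and $\xi_2=\xi_4$, then $\Omega=0$.
\end{lem}

\begin{proof}
Regard $\cR^{\otimes p}$ as a subspace of $(\C^n)^{\otimes4p}$ with its
standard Hermitian product, and suppose that $\|\Omega\|=1$. Let
$P_{ij}$ be the orthogonal projection onto $S_{431}$ in the factors $i$
and $j$ of $\cR^{\otimes p}$. By the preceding discussion the hypothesis
means that $P_{13}P_{24}\Omega=0$. Since $\Omega$ is alternating, the
same holds for any two disjoint pairs, and $\theta=\|P_{ij}\Omega\|^2$
does not depend on the pair. The projections $P_{12},P_{34},\ldots$
commute, and the product of any two of them kills $\Omega$. Hence
$\lfloor p/2\rfloor\,\theta\leq1$, so that $\theta\leq2/(p-1)$.

Let $Z$ be the sum of all transpositions of the $4p$ factors $\C^n$, and
$Z_{ij}$ the corresponding sum for the eight which belong to the $i$th
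and $j$th copies of $\cR$. Since $c(22)=0$, we have
$Z=\sum_{i<j}Z_{ij}$ on $\cR^{\otimes p}$. Since $c(431)=4$ and
$c(3221)=-4$, we have $Z_{ij}\Omega=(8P_{ij}-4)\Omega$. Therefore
\[
\langle Z\Omega,\Omega\rangle=\binom p2(8\theta-4)\leq10p-2p^2 .
\]

On the other hand, let $\lambda$ have $4p$ boxes and at most $n$ rows.
Then $\sum\lambda_i^2\geq(4p)^2/n$, and
$\sum(2i-1)\lambda_i\leq4pn$ because the $\lambda_i$ do not increase.
Consequently
\[
c(\lambda)\geq2p\Big(\frac{4p}{n}-n\Big)>2p(4-n)=12p-2p^2 .
\]
So every eigenvalue of the self-adjoint operator $Z$ exceeds
$\langle Z\Omega,\Omega\rangle$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And84} I.\,M.\ Anderson, Natural variational principles on
Riemannian manifolds, {\em Ann.\ of Math.} {\bf 120} (1984) 329--370.

\bibitem{AD} I.\,M.\ Anderson and T.\ Duchamp, On the existence of
global variational principles, {\em Amer.\ J.\ Math.} {\bf 102} (1980)
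781--868.

\bibitem{AP95} I.\,M.\ Anderson and J.\ Pohjanpelto, Variational
principles for differential equations with symmetries and conservation
laws II. Polynomial differential equations, {\em Math.\ Ann.} {\bf 301}
(1995) 627--653.

\bibitem{AP12} I.\,M.\ Anderson and J.\ Pohjanpelto, Variational
principles for natural divergence-free tensors in metric field theories,
{\em J.\ Geom.\ Phys.} {\bf 62} (2012) 2376--2388.

\bibitem{BCO} J.\,M.\ Ball, J.\,C.\ Currie and P.\,J.\ Olver, Null
Lagrangians, weak continuity, and variational problems of arbitrary
order, {\em J.\ Funct.\ Anal.} {\bf 41} (1981) 135--174.

\bibitem{Deser} S.\ Deser, All identically conserved gravitational
tensors are metric variations of invariant actions, {\em Ann.\ Phys.}
{\bf 448} (2023) 169163.

\bibitem{DP} S.\ Deser and Y.\ Pang, Are all identically conserved
geometric tensors metric variations of actions? A status report,
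arXiv:1811.03124.

\bibitem{FH} W.\ Fulton and J.\ Harris, {\em Representation Theory: A
First Course} (Springer, 1991).

\bibitem{Lovelock} D.\ Lovelock, The Einstein tensor and its
generalizations, {\em J.\ Math.\ Phys.} {\bf 12} (1971) 498--501.

\bibitem{MSC} T.\ Mestdag, W.\ Sarlet and M.\ Crampin, The inverse
problem for Lagrangian systems with certain non-conservative forces,
{\em Differential Geom.\ Appl.} {\bf 29} (2011) 55--72.

\bibitem{Olver} P.\,J.\ Olver, {\em Applications of Lie Groups to
Differential Equations}, 2nd edition (Springer, 1993).

\bibitem{PV} V.\,L.\ Popov and E.\,B.\ Vinberg, Invariant theory, in
{\em Algebraic Geometry IV}, Encyclopaedia Math.\ Sci.\ {\bf 55}
(Springer, 1994).

\bibitem{Takens} F.\ Takens, Symmetries, conservation laws and
variational principles, in {\em Geometry and Topology}, Lecture Notes in
Math.\ {\bf 597} (Springer, 1977) 581--604.

\bibitem{counter} {\em Identically conserved gravitational tensors need
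not be variational}, arXiv:2612.23408.

\bibitem{third1} {\em Lovelock's theorem at third order},
arXiv:2612.24992.

\bibitem{third2} {\em Third-order symmetric divergence-free two-tensors
of pseudo-Riemannian metrics}, arXiv:2612.48221.

\end{thebibliography}

\end{document}
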